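\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sZ}{{\mathcal Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\divf}{{\rm div}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\inj}{\hookrightarrow}

\begin{document}

\title{Zero cycles with modulus and pencils of sections}
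\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an effective Cartier divisor on a smooth quasi-projective scheme
$X$ over a field. We give a short proof of the theorem of Binda and Krishna
that the cohomological Chow group of 0-cycles of the double $X \amalg_D X$ is
the direct sum of $\CH_0(X|D)$ and $\CH_0(X)$. The proof rests on one
observation: if two sections of a vector bundle have finite zero schemes away
from $D$ and agree on $D$, then their pencil is a rational equivalence with
modulus. The argument is the same in every dimension and over every field, and
it uses no Bertini theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

An effective Cartier divisor $D$ on a smooth quasi-projective scheme $X$ gives
rise to two refinements of the Chow group of 0-cycles. One is the group with
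modulus $\CH_0(X|D)$ of Kerz and Saito \cite{KS}, whose relations come from
functions congruent to $1$ modulo $D$. The other is the cohomological Chow
group of the singular scheme $S_X = X \amalg_D X$, defined by Binda and Krishna
\cite{BK} as a variant of the group of Levine and Weibel \cite{LW}. The central
result of \cite{BK} exhibits the first group as a direct summand of the second.
It is the source of the Albanese variety with modulus, the Roitman theorem with
modulus and the cycle class map to relative $K$-theory obtained in that paper.
Our purpose is to prove it by elementary means.

\subsection{The decomposition theorem}

\begin{thm}[see Theorem \ref{thm:Main}]\label{thm:Intro}
Let $k$ be any field. For a smooth quasi-projective $k$-scheme $X$ and an
effective Cartier divisor $D \subset X$, there is a split exact sequence
\[
0 \to \CH_0(X|D) \to \CH_0(S_X) \to \CH_0(X) \to 0.
\]
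\end{thm}

For perfect $k$, this is \cite[Theorems 1.9 and 7.1]{BK}. The hypothesis on $k$
was removed by Binda, Krishna and Saito for surfaces \cite[Theorem 2.11]{BKS},
and by Gupta, Krishna and Rathore in general \cite[Theorem 1.1]{GKR}. The
latter authors also have a version for schemes that are only regular in
codimension one, which we do not consider. What is new here is the proof.

The difficulty lies in showing that the difference of the two halves of a
relation on $S_X$ is a relation with modulus on $X$. The proofs just cited use
successive Bertini arguments to move the relation to curves whose halves are
integral and regular along $D$. They then place both halves on an auxiliary
surface and compare them there. Finite fields require a separate descent
argument. In the proof below, the curve is never moved and no surface is
constructed. The only general position needed is that a section be non-zero at
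finitely many given points.

\subsection{Outline of the proofs}
Section \ref{sec:Double} contains the definitions and the easy part of the
theorem. In \S\ref{sec:Sections} we prove the main tool,
Lemma \ref{lem:pencil}. Let $a$ and $b$ be sections of a vector bundle $\sE$ of
rank $\dim(X)$ whose zero schemes are finite and miss $D$. The equation
$a = \lambda b$ defines a rational equivalence between these zero schemes. Near
$D$ it gives $\lambda = a_j/b_j$ for some coordinate $j$, so $\lambda \equiv 1$
modulo $D$ as soon as $a|_D = b|_D$.

The two halves of a section of the pull-back of $\sE$ to $S_X$ always agree on
$D$. It is therefore enough to write a relation on the double as the difference
of the zero cycles of two such sections, and we do this in \S\ref{sec:tau}. The
theorem also requires a moving lemma for ordinary rational equivalences on $X$,
which is derived in \cite[Lemma 3.20]{BK} from Bloch's moving lemma for higher
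Chow groups. In \S\ref{sec:GP} we obtain it from Lemma \ref{lem:pencil}
instead. We conclude in \S\ref{sec:Main}. Only textbook results are used without proof.

Several ingredients are borrowed. The doubling of curves in
Lemma \ref{lem:easy} and the passage to $\P^N_X$ in Proposition \ref{prop:tau}
are from \cite[\S\S4--5]{BK}. The device of adding a residual curve, extending
a function by $1$ and writing it as a ratio of sections goes back to Levine;
see \cite[Lemmas 5.4 and 5.5]{BK} and compare \cite[\S1]{Levine}.
Lemma \ref{lem:cut} is an avoidance lemma of a standard kind (compare
\cite{GLL}). Linear interpolation of sections is classical in the theory of
Chern classes, and Iwasa and Kai \cite{IK} use it in the setting of cycles with
modulus. Moving cycles by moving the diagonal, as in \S\ref{sec:GP}, is also a
classical idea.

\section*{Notations}
We fix a field $k$. Schemes are quasi-projective over $k$, and a curve is a
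scheme of pure dimension one. We write $\sZ_0(Y)$ for the group of 0-cycles on
$Y$, $[W]$ for the cycle of a finite subscheme $W$, and $Z(a)$ for the zero
scheme of a section $a$ of a vector bundle. An irreducible component $\Gamma$
of a scheme is given its reduced structure, and $\ell_\Gamma$ denotes its
multiplicity in that scheme. We set $\dim(\emptyset) = -\infty$.

By a \emph{pair} $(X,D)$ we mean a regular scheme $X$ of pure dimension
$d \ge 1$ with an effective Cartier divisor $D$, possibly empty or non-reduced.
The condition on the dimension is harmless, since Theorem \ref{thm:Intro} can
be checked on connected components and is trivial in dimension zero.

We use two properties of an ample line bundle $\sL$ on a scheme $Y$. Here
$Y_t = Y \setminus Z(t)$.
\begin{enumerate}
\item[(A1)] If $Q$ is a finite subset of an open set $V \subset Y$, there are
$m>0$ and $t \in H^0(Y,\sL^m)$ such that $Y_t$ is affine and
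$Q \subset Y_t \subset V$ \cite[4.5.4]{EGA2}.
\item[(A2)] If $u$ is a section of a coherent sheaf $\sF$ over such a $Y_t$,
then $t^n u$ extends to a global section of $\sF \otimes \sL^{mn}$ for
$n \gg 0$ \cite[Lemma II.5.14]{Hart}.
\end{enumerate}
We also use the following facts on local complete intersection (l.c.i.)
morphisms \cite[\S6.3]{Liu}. They are stable under flat base change, and they
include all morphisms between regular schemes. If a morphism is l.c.i.\ at $x$
and is factored as a closed immersion followed by a smooth morphism, then the
immersion is regular at $x$.

\section{The double and its 0-cycles}\label{sec:Double}
In this section we fix a pair $(X,D)$, recall the groups to be compared, and
record those comparisons which follow directly from the definitions.

\subsection{The double construction}
The double $\Delta \colon S_X = S(X,D) \to X$ is the relative spectrum of the
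$\sO_X$-algebra
\[
\{(g_+,g_-) \in \sO_X \times \sO_X \mid g_+|_D = g_-|_D\}.
\]
The two projections define sections $\iota_\pm \colon X \inj S_X$ of $\Delta$.
They agree on $D$, which we thus regard as a subscheme of $S_X$. The scheme
$S_X$ is reduced, its singular locus is the support of $D$, and
$S_X \setminus D$ consists of two copies of $X \setminus D$.

If $h$ is a local equation of $D$, the above algebra is locally free with basis
$1$ and $u = (h,0)$, so it is locally $\sO_X[u]/(u^2-hu)$. Hence $\Delta$ is
finite and flat, and
\begin{equation}\label{eqn:base-change}
S(Y,\varphi^*D) = Y \times_X S_X
\end{equation}
for every $\varphi \colon Y \to X$ such that $\varphi^*D$ is a Cartier divisor.

\subsection{The Chow groups}
Put $\sZ_0(X,D) = \sZ_0(X \setminus D)$. Let $\varphi \colon C \to X$ be a
finite morphism from a normal integral curve with $\varphi(C) \not\subset D$,
and let $f \in k(C)^\times$ be a unit at each point of $E = \varphi^*D$. The
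cycles $\varphi_*\divf(f)$ generate a subgroup $\sR_0(X)_D$ of $\sZ_0(X,D)$.
Those with $f|_E = 1$ generate a subgroup $\sR_0(X|D) \subset \sR_0(X)_D$. One
sets
\[
\CH_0(X|D) = \sZ_0(X,D)/\sR_0(X|D), \qquad
\CH_0(X)_D = \sZ_0(X,D)/\sR_0(X)_D.
\]

\begin{remk}\label{remk:proper}
Both subgroups are unchanged if we allow $\varphi$ to be a proper morphism from
an arbitrary integral curve. Indeed, if $\varphi$ is finite, we normalize $C$.
If it is not, then $C$ is complete and maps to a point, so
$\varphi_*\divf(f) = 0$. In particular, if $(X',D')$ is a pair and
$\pi \colon X' \to X$ is proper with $D' = \pi^*D$, then $\pi_*$ preserves both
kinds of relations.
\end{remk}

We identify a 0-cycle on $S_X \setminus D$ with the couple $(\alpha,\beta)$ of
its restrictions along $\iota_+$ and $\iota_-$, so that
$\sZ_0(S_X \setminus D) = \sZ_0(X,D) \oplus \sZ_0(X,D)$. A \emph{good curve} is
a finite morphism $\nu \colon C \to S_X$ from a reduced curve such that
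$\nu^{-1}(D)$ is finite and $\nu$ is l.c.i.\ at each of its points. We call
$f \in k(C)^\times$ \emph{admissible} if it is a unit at each point of
$\nu^{-1}(D) \cup C_{\rm sing}$. Let $\sR_0(S_X)$ be generated by the cycles
$\nu_*\divf(f)$ with $\nu$ good and $f$ admissible. The group of
\cite[\S3.3]{BK} is
\[
\CH_0(S_X) = \sZ_0(S_X \setminus D)/\sR_0(S_X).
\]

\begin{lem}\label{lem:easy}
Let $\alpha, \beta \in \sZ_0(X,D)$.
\begin{enumerate}
\item If $\alpha \in \sR_0(X|D)$, then $(\alpha,0) \in \sR_0(S_X)$. If
$\beta \in \sR_0(X)_D$, then $(\beta,\beta) \in \sR_0(S_X)$.
\item If $(\alpha,\beta) \in \sR_0(S_X)$, then $\alpha, \beta \in \sR_0(X)_D$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\varphi \colon C \to X$, $E$ and $f$ be as in the definition of
$\sR_0(X)_D$. As $C$ and $X$ are regular, $\varphi$ is l.c.i. By
\eqref{eqn:base-change}, the map $S(C,E) \to S_X$ is a flat base change of
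$\varphi$, so it is a good curve. The function $(f,f)$ on $S(C,E)$ is
admissible, and so is $(f,1)$ when $f|_E = 1$. This proves (1).

Each irreducible component of a good curve maps into one of the two copies of
$X$, and not into $D$. An admissible function restricts on it to a function
which is a unit over $D$. So (2) follows from Remark \ref{remk:proper}.
\end{proof}

\section{Zero schemes of sections}\label{sec:Sections}
We first recall how to produce complete intersections and how to compute their
cycles. We then prove the lemma on pencils.

\subsection{Complete intersections}

\begin{lem}\label{lem:cut}
Let $\sL$ be an ample line bundle on a scheme $Y$, and let $Y_1, Y_2 \subset Y$
be closed subsets. Let $W \subset Y$ be a closed subscheme with ideal sheaf
$\sI$, and let $T \subset W$ be a finite set of closed points at each of which
$\sI$ is generated by $r$ elements. Then there is a section $a$ of a bundle
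$\sL^{m_1} \oplus \cdots \oplus \sL^{m_r}$ such that the following hold.
\begin{enumerate}
\item $Z(a)$ contains $W$, and the two schemes coincide in a neighborhood of
$T$.
\item $\dim\big((Z(a) \cap Y_j) \setminus W\big) \le \dim(Y_j) - r$ for
$j=1,2$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x \in T$, fix generators $g_{x,1}, \ldots, g_{x,r}$ of $\sI_x$. Suppose
that $a_1, \ldots, a_{i-1}$ have been chosen. Take a finite set
$P \subset Y \setminus W$ of closed points meeting every irreducible component
of the two sets $(Z(a_1,\ldots,a_{i-1}) \cap Y_j) \setminus W$. By (A1),
$T \cup P$ lies in an affine open set $Y_t$. The Chinese remainder theorem gives
a section $u$ of $\sI$ over $Y_t$ which is congruent to $g_{x,i}$ modulo
$\fm_x\sI_x$ for $x \in T$, and to $1$ modulo $\fm_x$ for $x \in P$. Let
$a_i \in H^0(Y, \sI \otimes \sL^{m_i})$ extend $t^n u$, as in (A2). Then (1)
holds by Nakayama's lemma. Since $a_i$ vanishes at no point of $P$, each step
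lowers the dimension of each of the two sets unless it is already empty. This
gives (2).
\end{proof}

\begin{lem}\label{lem:mult}
Let $Y$ be regular of pure dimension $r+1$, and let $a$ be a section of a vector
bundle of rank $r$ on $Y$. Let $H \subset Y$ be a locally principal closed
subscheme such that $Z(a) \cap H$ is finite. Then the irreducible components
$\Gamma$ of $Z(a)$ which meet $H$ are curves not contained in $H$, and
\[
[Z(a) \cap H] = \sum_\Gamma \ell_\Gamma\, [\Gamma \cap H].
\]
\end{lem}
\begin{proof}
At a point of $Z(a) \cap H$, the $r$ coordinates of $a$ and an equation of $H$
form a system of parameters of a regular local ring, hence a regular sequence.
Near this point, $Z(a)$ is therefore a curve on which $H$ cuts out an effective
Cartier divisor. In this situation the formula is \cite[Lemma 1.7.2]{Fulton}.
\end{proof}

We shall use the following consequence. Let $(X,D)$ be a pair, and let $C$ be a
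regular projective curve such that $C \times X$ is regular. Let
$f \in k(C)^\times$, and let $\Sigma$ be the support of $\divf(f)$. Suppose that
$Z \subset C \times X$ is the zero scheme of a section of a bundle of rank $d$,
and that its fibers $Z_y$ over the points $y \in \Sigma$ are finite. Applying
Lemma \ref{lem:mult} to each $H = y \times X$ and summing, we get
\begin{equation}\label{eqn:family}
\sum_{y \in \Sigma} \ord_y(f)\,[Z_y] = \sum_\Gamma \ell_\Gamma\, \divf(f|_\Gamma).
\end{equation}
Here $\Gamma$ runs over the irreducible components of $Z$ which meet
$\Sigma \times X$. Each of them is a curve, dominates a component of $C$, and is
proper over $X$. The other components of $Z$ may have any dimension and play no
role.

\subsection{Pencils of sections}

\begin{lem}\label{lem:pencil}
Let $(X,D)$ be a pair and let $\sE$ be a vector bundle of rank $d = \dim(X)$ on
$X$. Let $a$ and $b$ be sections of $\sE$ whose zero schemes are finite and
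disjoint from $D$.
\begin{enumerate}
\item The cycle $[Z(a)] - [Z(b)]$ lies in $\sR_0(X)_D$.
\item If $a|_D = b|_D$, then it lies in $\sR_0(X|D)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda = x_1/x_0$ be the coordinate on $\P^1_k$, and let
$Z \subset \P^1_k \times X$ be the zero scheme of the section $x_0a - x_1b$ of
$\sO(1) \boxtimes \sE$. Its fibers over $0$ and $\infty$ are $Z(a)$ and $Z(b)$.
Pushing \eqref{eqn:family} forward to $X$, we obtain
\[
[Z(a)] - [Z(b)] = \sum_\Gamma \ell_\Gamma\, \pr_{X*} \divf(\lambda|_\Gamma),
\]
where $\Gamma$ runs over the components of $Z$ meeting one of these two fibers.
Both fibers miss $D$. Hence no such $\Gamma$ maps into $D$, and $\lambda$ is a
unit at every point $z \in \Gamma$ lying over $D$. By Remark \ref{remk:proper},
this proves (1).

Choose a frame of $\sE$ near the image of $z$. Since $Z(b)$ misses $D$, some
coordinate $b_j$ of $b$ is a unit there. The equation $a = \lambda b$ holds on
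$\Gamma$ near $z$, so
\[
\lambda - 1 = \frac{a_j - b_j}{b_j} \quad \text{in } \sO_{\Gamma,z}.
\]
If $a|_D = b|_D$, the right side belongs to $\sI_D\sO_{\Gamma,z}$. This proves
(2).
\end{proof}

\section{The difference map $\tau_X^*$}\label{sec:tau}
We show in this section that $(\alpha,\beta) \mapsto \alpha-\beta$ takes
relations on the double to relations with modulus. Throughout, $(X,D)$ is a
pair.

\begin{lem}\label{lem:two-sections}
Let $C \inj S_X$ be a good curve which is a closed immersion, and let $f$ be
admissible. Then there are a vector bundle $\sE$ of rank $d$ on $X$ and sections
$\sigma, \sigma'$ of $\Delta^*\sE$, with finite zero schemes disjoint from $D$,
such that
\[
\divf(f) = [Z(\sigma)] - [Z(\sigma')].
\]
\end{lem}
\begin{proof}
Let $\sL$ be the pull-back to $S_X$ of an ample line bundle on $X$. It is ample
because $\Delta$ is finite. On each component of $C$, choose a closed point
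outside $D$ at which $C$ is regular and $f$ is a unit. Let $T$ consist of these
points together with $C \cap D$. At each point of $T$, the immersion
$C \inj S_X$ is regular of codimension $d-1$.

Apply Lemma \ref{lem:cut} with $Y = Y_1 = S_X$, $Y_2 = D$, $W = C$ and $r=d-1$.
We get a scheme $\wt{C} = Z(a) \supset C$ which coincides with $C$ near $T$, has
dimension at most one, and meets $D$ in a finite set. It has no isolated points,
being defined by $d-1$ equations.

Let $V_0$ be a neighborhood of $T$ which is an open subscheme of both $C$ and
$\wt{C}$, and on which $f$ is a unit. The open subscheme
$V = V_0 \amalg (\wt{C} \setminus C)$ of $\wt{C}$ contains the finite set $Q$
formed by $\wt{C} \cap D$ and the generic points of $\wt{C}$. Define a unit $g$
on $V$ by $g = f$ on $V_0$ and $g = 1$ on $\wt{C} \setminus C$.

By (A1), there is an affine open set $(S_X)_t \supset Q$ whose intersection with
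$\wt{C}$ lies in $V$. Lift $g$ from this intersection to a regular function $G$
on $(S_X)_t$. By (A2), $t^nG$ extends to a global section $s$ of a power of
$\sL$, for some $n > 0$. Put $s' = t^n$. Neither $s$ nor $s'$ vanishes at a
point of $Q$, and $s/s' = g$ on a neighborhood of $Q$ in $\wt{C}$.

Now $\sigma = (a,s)$ and $\sigma' = (a,s')$ are sections of the same sum of $d$
powers of $\sL$, which is of the form $\Delta^*\sE$. Their zero schemes are
finite and miss $D$. Lemma \ref{lem:mult}, applied on $S_X \setminus D$ to
$H = Z(s)$ and $H = Z(s')$, gives
\[
[Z(\sigma)] - [Z(\sigma')] = \sum_\Gamma \ell_\Gamma\, \divf(g|_\Gamma),
\]
the sum being over the components of $\wt{C}$. If $\Gamma \subset C$, then
$\ell_\Gamma = 1$ and $g|_\Gamma = f|_\Gamma$. Otherwise $g|_\Gamma = 1$. The
sum is therefore $\divf(f)$.
\end{proof}

\begin{prop}\label{prop:tau}
If $(\alpha,\beta) \in \sR_0(S_X)$, then $\alpha - \beta \in \sR_0(X|D)$.
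\end{prop}
\begin{proof}
We may assume that $(\alpha,\beta) = \nu_*\divf(f)$ for a good curve
$\nu \colon C \to S_X$ and an admissible $f$. Choose an immersion
$j \colon C \to \P^N_k$. Since $\nu$ is finite,
\[
(j,\nu) \colon C \to \P^N_k \times S_X = S(\P^N_X, \P^N_D)
\]
is a closed immersion. It is regular at the points over $D$, so it is a good
curve for the pair $(\P^N_X,\P^N_D)$. Push-forward along $\P^N_X \to X$ commutes
with taking the difference of the two halves of a cycle, and it preserves
relations with modulus by Remark \ref{remk:proper}. We may thus assume that
$\nu$ is a closed immersion.

Take $\sE$, $\sigma$ and $\sigma'$ as in Lemma \ref{lem:two-sections}. The
sections $\sigma_\pm = \iota_\pm^*\sigma$ of $\sE$ agree on $D$, because
$\iota_+$ and $\iota_-$ do. The same holds for
$\sigma'_\pm = \iota_\pm^*\sigma'$. Hence
\[
\alpha - \beta = \big([Z(\sigma_+)] - [Z(\sigma_-)]\big)
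 - \big([Z(\sigma'_+)] - [Z(\sigma'_-)]\big)
\]
lies in $\sR_0(X|D)$ by Lemma \ref{lem:pencil}(2).
\end{proof}

\section{Cycles in good position}\label{sec:GP}
It remains to identify $\CH_0(X)_D$ with the usual Chow group. This known
statement involves neither the double nor the modulus condition. It is the only
step where we need $X$ to be smooth rather than regular.

\begin{prop}\label{prop:moving}
Let $(X,D)$ be a pair with $X$ smooth over $k$. Then the canonical map
$\CH_0(X)_D \to \CH_0(X)$ is an isomorphism.
\end{prop}
\begin{proof}
Let $\ov{X}$ be a projective closure of $X$, and let $B = \ov{X} \amalg \{o\}$,
where $o = \Spec(k)$ is an extra point. Let $\sM$ and $\sL$ be ample on $B$ and
$X$, respectively. The diagonal $\delta \subset X \times X$ is closed in
$B \times X$. Its ideal is locally generated by $d$ elements, since $X$ is
smooth.

Let $F \subset B$ be a finite set of closed points containing $o$, to be
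specified later. We apply Lemma \ref{lem:cut} to the bundle $\sM \boxtimes \sL$
on $B \times X$, with $W = \delta$, $r = d$, $Y_1 = F \times X$,
$Y_2 = F \times D$ and $T = \delta \cap Y_1$. This gives a zero scheme
$Z \subset B \times X$ whose fibers $Z_x$ over the points $x \in F$ are finite,
and such that
\begin{equation}\label{eqn:diag}
Z = \delta \ \text{ near } \ \delta \cap (F \times X), \qquad
Z \cap (F \times D) \subset \delta.
\end{equation}
For $x \in F$, put $e(x) = \pr_{X*}[Z_x] \in \sZ_0(X)$, and extend $e$ linearly
to cycles supported on $F$.

The schemes $Z_x$ and $(Z_o)_{k(x)}$ are zero schemes of sections of the same
bundle $\bigoplus_i \sL^{m_i}$ on the regular scheme $X_{k(x)}$. If
$x \notin D$, both miss $D_{k(x)}$ by \eqref{eqn:diag}. Hence
Lemma \ref{lem:pencil}(1) and Remark \ref{remk:proper} give
\begin{equation}\label{eqn:constant}
e(x) - [k(x):k]\, e(o) \in \sR_0(X)_D \qquad \text{for } x \in F \setminus D.
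\end{equation}
The same argument with the empty divisor shows that $e(x) - [k(x):k]\,e(o)$
vanishes in $\CH_0(X)$ for every $x \in F$.

\emph{Surjectivity.} For a closed point $x \in D$, take $F = \{x,o\}$. By
\eqref{eqn:diag}, both $e(x) - [x]$ and $e(o)$ lie in $\sZ_0(X,D)$. So the class
of $[x]$ in $\CH_0(X)$ comes from $\sZ_0(X,D)$.

\emph{Injectivity.} Suppose that $\beta \in \sZ_0(X,D)$ vanishes in $\CH_0(X)$.
Close up in $\ov{X}$ the curves of a rational equivalence, normalize them, and
take their disjoint union. We obtain a regular projective curve $C$, a finite
morphism $\nu \colon C \to \ov{X}$ and $f \in k(C)^\times$ such that
$\ov{\beta} = \nu_*\divf(f)$ restricts to $\beta$ on $X$. Let $\Sigma$ be the
support of $\divf(f)$, and take $F = \nu(\Sigma) \cup \{o\}$. The cycle
$\ov{\beta}$ has degree zero and its support misses $D$. Therefore
$e(\ov{\beta}) \in \sR_0(X)_D$ by \eqref{eqn:constant}.

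We compute $e(\ov{\beta})$ in a second way. Let $Z_C$ and $\delta_C$ be the
inverse images of $Z$ and $\delta$ in the regular scheme $C \times X$. Thus
$\delta_C$ is the graph of $\nu^{-1}(X) \to X$. For $y \in \Sigma$, the cycle of
the fiber of $Z_C$ over $y$ pushes forward to $[k(y):k(\nu(y))]\,e(\nu(y))$ on
$X$. So \eqref{eqn:family} gives
\[
e(\ov{\beta}) = \sum_\Gamma \ell_\Gamma\, \pr_{X*}\divf(f|_\Gamma),
\]
where $\Gamma$ runs over the components of $Z_C$ meeting $\Sigma \times X$.

By \eqref{eqn:diag}, $Z_C$ coincides with $\delta_C$ near
$\delta_C \cap (\Sigma \times X)$. The $\Gamma$ which meet this set are
therefore exactly the components of $\delta_C$ on which $f$ has a zero or a
pole. They have multiplicity one, and together they contribute $\beta$. Any
other $\Gamma$ in the sum meets $\Sigma \times X$ but not $\Sigma \times D$,
again by \eqref{eqn:diag}. Such a curve does not map into $D$, and $f$ is a unit
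at its points over $D$, so its contribution lies in $\sR_0(X)_D$. We conclude
that $\beta \equiv e(\ov{\beta}) \equiv 0$ modulo $\sR_0(X)_D$.
\end{proof}

\section{The main result}\label{sec:Main}
We can now prove Theorem \ref{thm:Intro} in the precise form of
\cite[Theorem 7.1]{BK}, with no hypothesis on the field.

\begin{thm}\label{thm:Main}
For every pair $(X,D)$, the rule $(\alpha,\beta) \mapsto (\alpha-\beta,\beta)$
induces an isomorphism
\begin{equation}\label{eqn:main}
\CH_0(S_X) \xrightarrow{\simeq} \CH_0(X|D) \oplus \CH_0(X)_D.
\end{equation}
Assume that $X$ is smooth over $k$. Then the following formulas, for cycles
supported away from $D$, define homomorphisms:
\begin{align*}
\Delta^* &\colon \CH_0(X) \to \CH_0(S_X),
 & &\Delta^*(\beta) = (\beta,\beta); \\
\iota_\pm^* &\colon \CH_0(S_X) \to \CH_0(X),
 & &\iota_+^*(\alpha,\beta) = \alpha, \quad \iota_-^*(\alpha,\beta) = \beta; \\
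p_{\pm,*} &\colon \CH_0(X|D) \to \CH_0(S_X),
 & &p_{+,*}(\alpha) = (\alpha,0), \quad p_{-,*}(\alpha) = (0,\alpha); \\
\tau_X^* &\colon \CH_0(S_X) \to \CH_0(X|D),
 & &\tau_X^*(\alpha,\beta) = \alpha-\beta.
\end{align*}
They satisfy $\iota_\pm^* \circ \Delta^* = {\rm Id}$ and
$\tau_X^* \circ p_{\pm,*} = \pm{\rm Id}$, and they form split exact sequences
\[
0 \to \CH_0(X|D) \xrightarrow{p_{+,*}} \CH_0(S_X) \xrightarrow{\iota_-^*}
\CH_0(X) \to 0,
\]
\[
0 \to \CH_0(X) \xrightarrow{\Delta^*} \CH_0(S_X) \xrightarrow{\tau_X^*}
\CH_0(X|D) \to 0.
\]
\end{thm}
\begin{proof}
We claim that
\[
\sR_0(S_X) = \{(\alpha,\beta) \mid \alpha-\beta \in \sR_0(X|D), \
\beta \in \sR_0(X)_D\}.
\]
The left side is contained in the right side by Proposition \ref{prop:tau} and
Lemma \ref{lem:easy}(2). The opposite inclusion follows from
Lemma \ref{lem:easy}(1), since
$(\alpha,\beta) = (\alpha-\beta,0) + (\beta,\beta)$. This proves
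\eqref{eqn:main}.

If $X$ is smooth, Proposition \ref{prop:moving} identifies the second summand in
\eqref{eqn:main} with $\CH_0(X)$. The maps $\tau_X^*$ and $\iota_-^*$ are then
the two projections of the direct sum, and $p_{+,*}$ and $\Delta^*$ are the two
inclusions. The remaining maps are well defined by the symmetry of $S_X$, and
the stated identities hold already on cycles.
\end{proof}

\end{document}
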